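\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\bN}{\mathbf N}

\begin{document}

\title[Coverings of multilinear commutators]{Procyclic coverings of multilinear commutators in profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20E18; 20F12; 20F14.}
\keywords{Profinite groups; procyclic subgroups; multilinear commutators; verbal subgroups}

\begin{abstract}
Let $w$ be a multilinear commutator word of weight $n$. We prove that if $m$ procyclic subgroups cover the $w$-values of a profinite group $G$, then $w(G)$ is procyclic modulo a characteristic subgroup of $(m,n)$-bounded order. The dependence on $n$ cannot be removed, even for $m=6$. The analogous theorem holds for abstract groups, and this solves a problem of Acciarri and Shumyatsky. We also show that $w(G)$ is finite-by-procyclic if and only if fewer than $2^{\aleph_0}$ procyclic subgroups cover the $w$-values. For $w=[x,y]$ and finite coverings, the bounded subgroup can be chosen to be a Hall subgroup of $G'$, which confirms a conjecture of the same authors.
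\end{abstract}

\maketitle

\section{Introduction}

Given a word $w$ and a group $G$, write $G_w$ for the set of values of $w$ in $G$ and $w(G)$ for the subgroup they generate. A family of subgroups covers $G_w$ if its union contains $G_w$. We are interested in what a small covering by cyclic subgroups says about $w(G)$. For $w=[x,y]$, a finite covering forces $G'$ to be finite or cyclic, by a theorem of Fern\'andez-Alcober and Shumyatsky \cite{FS}. For the lower central words $\gamma_k$ it forces $\gamma_k(G)$ to be finite-by-cyclic. This is due to Cutolo and Nicotera \cite{CN}, who also observed that the conclusion fails for some other words.

In a profinite group, subgroups are understood to be closed and generation to be topological. Fern\'andez-Alcober, Morigi and Shumyatsky \cite{FMS} proved that if $m$ procyclic subgroups cover the commutators of a profinite group $G$, then $G'$ is procyclic modulo a characteristic subgroup of $m$-bounded order. Here and below, a quantity is $(a,b,\dots)$-bounded if it has an upper bound in terms of $a,b,\dots$ alone. Acciarri and Shumyatsky \cite{AS17} then showed that a countable covering exists exactly when $G'$ is finite-by-procyclic. They treated coprime commutators in \cite{AS14,AS25}.

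The \emph{multilinear commutator words} are built from single variables by repeatedly taking commutators of words in disjoint sets of variables. The \emph{weight} of such a word is its number of variables. Examples are the words $\gamma_k$ and the derived words $\delta_k$. Whether the theorem of Cutolo and Nicotera holds for $\delta_k$ was recorded as open in \cite{FMS}, and the question for all multilinear commutator words is Problem 2.5 of the survey \cite{survey}. Our first result extends the main theorem of \cite{FMS} to all these words.

\begin{thmA}
Let $w$ be a multilinear commutator word of weight $n$, and let $G$ be a profinite group such that $G_w$ is covered by $m$ procyclic subgroups. Then $w(G)$ has a finite characteristic subgroup $M$ of $(m,n)$-bounded order such that $w(G)/M$ is procyclic.
\end{thmA}

The characterization in \cite{AS17} extends as well, and countability can be weakened.

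\begin{thmB}
For a multilinear commutator word $w$ and a profinite group $G$, the following are equivalent.
\begin{enumerate}
\item $G_w$ is covered by fewer than $2^{\aleph_0}$ procyclic subgroups.
\item $w(G)$ is finite-by-procyclic.
\item $G_w$ is covered by countably many procyclic subgroups.
\end{enumerate}
\end{thmB}

Our method does not need residual finiteness, so it also solves \cite[Problem 2.5]{survey}, which concerns abstract groups.

\begin{thmC}
Let $w$ be a multilinear commutator word of weight $n$, and let $G$ be any group such that $G_w$ is covered by $m$ cyclic subgroups. Then $w(G)$ has a finite characteristic subgroup $M$ of $(m,n)$-bounded order such that $w(G)/M$ is cyclic.
\end{thmC}

Fern\'andez-Alcober and Morigi \cite{FM} bounded $|w(G)|$ in terms of $|G_w|$ only, independently of the multilinear commutator word $w$. One might therefore expect the bounds in Theorems A and C to be independent of $n$. They are not.

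\begin{thmD}
For every $e\ge1$ there are a multilinear commutator word $w$ of weight $2e+5$ and a finite group $G$ such that $G_w$ is covered by six cyclic subgroups and $w(G)\cong(\Z/3^e\Z)^2$.
\end{thmD}

The bounds in Theorems A and C come from a compactness argument and are not explicit. For each fixed $k$, Theorem C gives the bound for $\gamma_k$ requested in \cite[Problem 2.4]{survey}. We do not know whether, for these particular words, it can be made independent of $k$.

For ordinary commutators the conclusion can be sharpened. The next result contains both profinite theorems of \cite{FMS} and answers \cite[Problem 2.3]{survey}.

\begin{thmE}
Suppose that $m$ procyclic subgroups cover the commutators of a profinite group $G$. Then $G'=M\rtimes C$, where $M$ is characteristic of $m$-bounded order, $C$ is procyclic, and the orders of $M$ and $C$ are coprime. The same holds, with cyclic subgroups, for abstract groups with $G'$ finite.
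\end{thmE}

Any such product $M\rtimes C$ is a union of finitely many procyclic subgroups \cite[Theorem 2.6]{survey}. Hence Theorem E characterizes the profinite groups whose commutators have a finite procyclic covering, as predicted in \cite[Conjecture 2.11]{survey}.

The main new tool is a connectedness property of the set of $w$-values in a soluble group (Theorem \ref{connected}). It implies, for instance, that two proper subgroups of $w(G)$ never cover $G_w$. We use it in Section 3 to study homomorphisms from $w(G)$ to a plane over a field of characteristic zero. Theorems A, B and C are then reduced to that situation.

\section{Multilinear commutators in soluble groups}

From now on $w$ is a multilinear commutator word of weight $n$. In this section and the next, all groups are abstract. We use $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$. Tuples are conjugated entrywise, and $\x[i:t]$ is the tuple obtained from $\x=(x_1,\dots,x_n)$ by putting $t$ in position $i$. For $S\subseteq G^n$, let $w\{S\}$ be the set of values of $w$ on $S$, and let $w(S)=\langle w\{S\}\rangle$.

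The letter $\bN$ always denotes a product $N_1\times\dots\times N_n$ of normal subgroups of $G$. Then $w\{\bN\}$ is a normal subset of $G$ contained in every $N_j$. In particular $w(\x)=1$ if some entry of $\x$ is trivial. Recall also that $G^{(n)}\le w(G)$.

Identities similar to the following one were used by Detomi, Morigi and Shumyatsky \cite{DMS15,DMS18}. We need a reversible form.

\begin{lemma}\label{identity}
Fix $i\le n$. There are words $g_1,\dots,g_n$ in $x_1,\dots,x_n$, lying in the normal closure of $x_i$, such that
\begin{equation}\label{diff}
w(\x)^{-1}w(\x[i:x_it])=w(x_1^{g_1},\dots,t^{g_i},\dots,x_n^{g_n})
\end{equation}
holds identically, and the map
$\tau(\x)=(x_1^{g_1},\dots,(x_i^{-1})^{g_i},\dots,x_n^{g_n})$
satisfies $\tau^2=1$.
\end{lemma}

\begin{proof}
Note that \eqref{diff} with $t=x_i^{-1}$ gives $w(\tau(\x))=w(\x)^{-1}$. For $n=1$ take $g_1=1$. Otherwise write $\x=(\y,\z)$ and $v=w(\x)=[a,b]$, where $a=\alpha(\y)$ and $b=\beta(\z)$. Let $\sigma$ be the map given by induction for whichever of $\alpha,\beta$ involves $x_i$.

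If this is $\beta$, we use $v^{-1}[a,bc]=[a^b,c]$ and set $\tau(\x)=(\y^b,\sigma(\z))$. Since $\beta(\sigma(\z))=b^{-1}$, we have $\tau^2=1$. If it is $\alpha$, we use $v^{-1}[ac,b]=[c,b^a]^v$ and set $\tau(\x)=\rho(\x)^v$, where $\rho(\x)=(\sigma(\y),\z^a)$. As before $\rho^2=1$, and $\rho$ commutes with conjugation. Thus $\tau^2(\x)=\rho(\rho(\x)^v)^{v^{-1}}=\x$. In both cases the new conjugating elements lie in the normal closure of $x_i$.
\end{proof}

Let $K$ be normal in $G$. A \emph{$K$-box} is a set $S=a_1M_1\times\dots\times a_nM_n$ such that, for each $j$, either $M_j=K$, or $M_j=K'$ and $a_j\in K$. With the words $g_j$ associated with $i$, let $\partial_iS$ be the $K$-box whose $i$th factor is $M_i$ and whose other factors are $a_j^{g_j(a_1,\dots,a_n)}M_j$.

\begin{lemma}\label{box}
For every $K$-box $S$ we have
\[
w\{\partial_iS\}=\{w(\x)^{-1}w(\x[i:x_it])\mid \x\in S,\ t\in M_i\}.
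\]
A pair $(\x,t)$ representing $w(\y)$, for $\y\in\partial_iS$, is given by fixed words in the entries of $\y$ and a fixed element of $G$.
\end{lemma}

\begin{proof}
On $S$ each $g_j$ is constant modulo $K$, and all conjugates of $a_j$ commute with $K$ modulo $M_j$. Hence \eqref{diff} gives the inclusion $\supseteq$. For the same reason $\tau$ maps $S$ into a box $S^*$, with the same subgroups $M_j$, which differs from $\partial_iS$ at most in the $i$th factor. Applying this to $S^*$ and using $\tau^2=1$, we get $\tau(S^*)=S$. Now fix $s$ in the $i$th factor of $S^*$, and take $\x=\tau(\y[i:s])$ and $t=y_i^{g_i(\x)^{-1}}$.
\end{proof}

\begin{thm}\label{connected}
Let $G$ be soluble, $H\le G$ and $X=w\{\bN\}$. Suppose that $X\setminus H$ is coloured in such a way that, whenever $u$, $v$ and $u^{-1}v$ belong to $X$, those of them that lie outside $H$ have the same colour. Then only one colour is used.
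\end{thm}

\begin{proof}
Call a pair $\x,\y\in\bN$ \emph{bad} if $w(\x)$ and $w(\y)$ lie outside $H$ and have different colours, and suppose that such a pair exists. Its \emph{$i$-differences} are the elements $w(\z)^{-1}w(\z[i:y_i])$, where $z_i=x_i$ and $z_j\in\{x_j,y_j\}$ for all $j$. They belong to $X$ by \eqref{diff}.

We claim that for some $i$ there are two $i$-differences outside $H$ with different colours. Suppose not. Let $c$ be the colour of $w(\x)$, and let $I$ be the set of those $i$ for which some $i$-difference has colour $c$. Go from $\x$ to $\y$ by changing one entry at a time, beginning with the positions outside $I$. While these are changed, each difference must lie in $H$, so the value of $w$ stays outside $H$ and keeps the colour $c$. Afterwards each difference lies in $H$ or has colour $c$, and so the same is true of each value of $w$. This contradicts the choice of $\y$, and proves the claim.

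Apply \eqref{diff} to these two $i$-differences. We obtain a new bad pair $\x',\y'$ in which $x_i'$ and $y_i'$ are conjugates of $x_i^{-1}y_i$, while for $j\ne i$ each of $x_j',y_j'$ is a conjugate of $x_j$ or of $y_j$. All the conjugating elements lie in the normal closure of $x_i$. Call this a \emph{move at $i$}, and perform an infinite sequence of moves.

The entries of a bad pair are nontrivial, so there is a largest $k_j$ with $x_j,y_j\in G^{(k_j)}$. The numbers $k_j$ are bounded by the derived length of $G$ and never decrease. After discarding finitely many moves, they are constant, and each position that is used is used infinitely often. Among the positions used, choose $i$ with $k=k_i$ minimal. All conjugating elements now lie in $G^{(k)}$. Therefore $x_i\equiv y_i\pmod{G^{(k+1)}}$ after a move at $i$, and moves at other positions preserve this congruence. The next move at $i$ puts both $i$th entries in $G^{(k+1)}$, a contradiction.
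\end{proof}

\begin{lemma}\label{two}
Let $H_1,H_2$ be subgroups of a soluble group $G$. If $w\{\bN\}\subseteq H_1\cup H_2$, then $w(\bN)\le H_1$ or $w(\bN)\le H_2$.
\end{lemma}

\begin{proof}
Colour each value outside $H_1\cap H_2$ by the subgroup containing it. If two of $u,v,u^{-1}v$ had different colours, the third would lie outside $H_1\cup H_2$. So Theorem \ref{connected} applies.
\end{proof}

\section{Word values covered by few lines}

Let $F$ be a field of characteristic zero and $V=F^2$. A \emph{line} is a one-dimensional subspace of $V$. The following definitions allow us to treat finite and infinite coverings together.

A \emph{path} in a set $S\subseteq G^r$ is a map $\Z\to S$ whose coordinates have the form $t\mapsto a_0b_1^ta_1\cdots b_l^ta_l$, with $a_j,b_j\in G$. A \emph{progression} is a coset of a nonzero subgroup of $\Z$. We say that $f\colon S\to V$ is \emph{thin} if for every path $\x(t)$ in $S$ there is a progression on which the vectors $f(\x(t))$ lie in finitely many lines. We say that $f$ is \emph{tame} if there is always a progression on which $f(\x(t))$ takes finitely many values.

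A path restricted to a progression is again a path after reparametrization. Hence finitely many conditions of these kinds can be met on a common progression. In particular, differences of tame maps are tame. Note also that a thin map cannot have the form $t\mapsto v+tu$ along a path, with $u,v$ linearly independent.

In this section $\phi\colon w(\bN)\to V$ is a homomorphism and $f=\phi\circ w\colon\bN\to V$. The kernel of $\phi$ need not be normal in $G$. For a box $S\subseteq\bN$, put
\[
\Delta_if(\x,t)=f(\x[i:x_it])-f(\x)\qquad(\x\in S,\ t\in M_i).
\]
By Lemma \ref{box}, the image of $\Delta_if$ is $f(\partial_iS)$, and if $\Delta_if$ is tame then $f$ is tame on $\partial_iS$.

\begin{lemma}\label{tame}
Let $G$ be soluble. If $f$ is tame on a $K$-box $S\subseteq\bN$, then $f$ is constant on $S$. Consequently, for any box in $\bN$, if $\Delta_if$ is tame then it is zero.
\end{lemma}

\begin{proof}
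The second assertion follows from the first one applied to $\partial_iS$, since this box contains a tuple with a trivial entry.

For the first, we use induction on the derived length of $K$, and then on the number of $j$ with $a_j\notin K$. The case $K=1$ is trivial. By the first induction, $f|_S$ depends only on the entries modulo $K'$. If $a_j\notin K$, the second induction applies to $\partial_jS$, so $f|_S$ does not depend on the $j$th entry. This finishes the proof unless some factor of $S$, say the $i$th, equals $K$.

In that case the conjugating elements in \eqref{diff} lie in $K$. They preserve the factors of $S$, and they fix modulo $K'$ the entries that lie in $K$. Thus $f(\x[i:x_is])=f(\x)+f(\x[i:s])$ for $\x\in S$ and $s\in K$. It follows that $f(\x[i:x_i^t])=tf(\x)$ for $t\in\Z$, and tameness gives $f(\x)=0$.
\end{proof}

Call the pair $(w,\bN)$ \emph{rigid} if every $\phi$ for which $f$ is thin has its image in a line.

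\begin{lemma}\label{oneline}
Let $G$ be soluble and $w=[\alpha,\beta]$, and write $\bN=\mathbf A\times\mathbf B$ accordingly. Put $Y=\beta\{\mathbf B\}$ and $B=\langle Y\rangle$, and let $\Omega\subseteq\alpha\{\mathbf A\}$ be invariant under conjugation by $B$. Assume that $f$ is thin and $(\beta,\mathbf B)$ is rigid. If for each $b\in Y$ the set $\{\phi([a,b])\mid a\in\Omega\}$ lies in a line, then a single line contains all these sets.
\end{lemma}

\begin{proof}
Let $B$ act on functions on $\Omega$ by $(b\mu)(a)=\mu(a^b)$. For $b\in B$ define $d(b)\in V^\Omega=F^\Omega\otimes V$ by $d(b)(a)=\phi([a,b])$. From $[a,bg]=[a,b][a^b,g]$ we get $d(bg)=d(b)+b\,d(g)$, and hence
\begin{equation}\label{conj}
g\,d(b^g)=d(b)+(b-1)d(g)\qquad(b,g\in B).
\end{equation}
By hypothesis, $d(b)$ is a pure tensor $\mu\otimes c$ for $b\in Y$. If it is nonzero, we call the line $Fc$ the \emph{direction} of $b$. Observe that if $c_1,c_2$ are independent and $\mu_1\otimes c_1+\mu_2\otimes c_2$ is pure, then $\mu_1,\mu_2$ are dependent. Let $H$ be the subgroup of all $g\in B$ such that $d(g)$ is fixed by $B$.

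Suppose that $b_1,b_2,b_1^{-1}b_2\in Y$, and that $b_1,b_2$ have different directions. We claim that $b_1,b_2\in H$. Since $d(b_2)-d(b_1)=b_1d(b_1^{-1}b_2)$ is pure, we can write $d(b_j)=\mu\otimes c_j$ with a common $\mu$. By \eqref{conj}, the tensor $\mu\otimes c_1+(b_1-1)\mu\otimes c_2$ is pure, so $b_1\mu\in F\mu$. Likewise $b_2\mu\in F\mu$. For $g,g'\in\langle b_1,b_2\rangle$ we may therefore write
\[
g\mu=\chi(g)\mu,\qquad d(g)=\mu\otimes c(g),\qquad c(gg')=c(g)+\chi(g)c(g').
\]
There is $h\in\langle b_1,b_2\rangle$ with $\chi(h)=1$ and $u=c(h)\ne0$. Indeed, if $\chi(b_1)=1$ take $h=b_1$. Otherwise take $h=[b_1,b_2]$, noting that
\[
c(b_1b_2)-c(b_2b_1)=(1-\chi(b_2))c_1+(\chi(b_1)-1)c_2\ne0.
\]
If some $b\in Y$ moves $\mu$, choose $a\in\Omega$ with $\lambda=((b-1)\mu)(a)\ne0$. Evaluating \eqref{conj} at $a$, we obtain
\[
\phi\bigl([a,b]^{h^tg}\bigr)=\phi([a,b])+\lambda c(g)+t\lambda u
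\qquad(t\in\Z,\ g\in\{1,b_1,b_2\}).
\]
As $c_1,c_2$ are independent, one of these three $g$ has $\phi([a,b])+\lambda c(g)\notin Fu$. This contradicts thinness. So $B$ fixes $\mu$, and the claim follows.

Now colour $Y\setminus H$ by directions. Let $b_1,b_2,b_1^{-1}b_2\in Y$. By the claim, either all three lie in $H$, or their images under $d$ take values in a common line. Thus Theorem \ref{connected} yields a line $L$ with $Y\subseteq H\cup H_L$, where $H_L$ is the subgroup $d^{-1}(F^\Omega\otimes L)$. By Lemma \ref{two}, either $B=H_L$ and we are done, or $B=H$.

In the latter case $d$ is a homomorphism. Suppose that $b,b'\in Y$ have different directions, and choose $a,a'\in\Omega$ with $d(b)(a)\ne0$ and $d(b')(a')\ne0$. For a suitable $\lambda\in F$, the homomorphism $\psi(g)=d(g)(a)+\lambda d(g)(a')$ is nonzero at both $b$ and $b'$. Then $\psi(b),\psi(b')$ are independent. On the other hand, for $y\in Y$ the vector $\psi(y)$ is a multiple of $\phi([a,y])$ or of $\phi([a',y])$. Hence $\psi\circ\beta$ is thin, contrary to the rigidity of $(\beta,\mathbf B)$.
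\end{proof}

The next theorem is the key step. The idea of inducting on tuples of terms of the derived series is taken from \cite{DMS15}.

\begin{thm}\label{plane}
Let $G$ be any group and $\phi\colon w(G)\to V$ a homomorphism. If $\phi\circ w$ is thin on $G^n$, then the image of $\phi$ lies in a line.
\end{thm}

\begin{proof}
Factoring out $w(G)'$, we may assume that $G$ is soluble. We prove that $(w,\bN)$ is rigid whenever all $N_j$ are terms of the derived series of $G$. We use induction on $n$, and then on the sum of the derived lengths of the $N_j$. Let $f$ be thin on $\bN$. If $n=1$, the equality $f(xy^t)=f(x)+tf(y)$ shows that any two values of $f$ are dependent. So let $n\ge2$. We may assume that all $N_j$ are nontrivial.

By induction, for each $i$ there is a line $L_i$ containing $f(\x)$ for all $\x\in\bN$ with $x_i\in N_i'$. Let $K$ be the smallest of the $N_j$, and put $M_j=N_j'\cap K$. Thus $M_j=K'$ if $N_j=K$, and $M_j=K$ otherwise. For any $a_j\in N_j$, the set $S=\prod a_jM_j$ is a $K$-box, on which $\Delta_if$ takes values in $L_i$. We claim that
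\begin{equation}\label{local}
f(S)\text{ lies in a line.}
\end{equation}
This is clear if $f$ is constant on $S$. Otherwise choose $i$ with $\Delta_if\ne0$, and put $J=\{j\mid L_j=L_i\}$. For $j\notin J$, the mixed differences of $f$ in positions $i$ and $j$ lie in $L_i\cap L_j=0$. So $\Delta_if$ does not depend on the entries outside $J$. Suppose that $f(\z)\notin L_i$ for some $\z\in S$, and let $S_0$ consist of the tuples in $S$ that agree with $\z$ outside $J$. Then $f(S_0)\subseteq f(\z)+L_i$, and this coset meets each line at most once. Hence $f$, being thin, is tame on $S_0$. It follows that $\Delta_if$ is tame on $S_0\times M_i$, and therefore on $S\times M_i$. Lemma \ref{tame} gives $\Delta_if=0$, a contradiction. Thus $f(S)\subseteq L_i$, proving \eqref{local}.

Write $w=[\alpha,\beta]$ and use the notation of Lemma \ref{oneline}. Interchanging $\alpha$ and $\beta$ only changes the sign of $f$, so we may assume that $K$ is a factor of $\mathbf B$. Then $B\le K$, and $[N_j,B]\le M_j$ for all $j$. By \eqref{local}, for $a\in\alpha\{\mathbf A\}$ and $b\in Y$ the set $\{\phi([a^h,b])\mid h\in B\}$ lies in a line. Both $(\alpha,\mathbf A)$ and $(\beta,\mathbf B)$ are rigid by induction. Lemma \ref{oneline}, with $\Omega=\{a^h\mid h\in B\}$, shows that $\{\phi([a,b])\mid b\in Y\}$ lies in a line for each $a$. A second application, to the word $[\beta,\alpha]$ with $\Omega=Y$, shows that $f(\bN)$ lies in a line.
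\end{proof}

\section{Groups with word values covered by few cyclic subgroups}

Let $q_1,q_2,\dots$ be prime powers tending to infinity, and let $\Lambda=\prod_i\Z/q_i\Z$. Since $\mathbb Q\otimes\Lambda\ne0$, there is a unital ring homomorphism from $\Lambda$ to a field $F$ of characteristic zero. Thus homomorphisms $\phi_i$ from a group to $(\Z/q_i\Z)^2$ combine to give a homomorphism $\phi$ to $F^2$, which we call their \emph{limit}. Taking determinants, we see that if $\phi_i(v),\phi_i(v')$ form a basis for every $i$, then $\phi(v),\phi(v')$ are independent.

\begin{lemma}\label{square}
Suppose that $G_w$ is covered by $m$ cyclic subgroups and that $w(G)$ maps onto $(\Z/q\Z)^2$, where $q$ is a prime power. Then $q$ is $(m,n)$-bounded.
\end{lemma}

\begin{proof}
There are finitely many words of weight $n$, so we may fix $w$ and $m$. Suppose that there are examples $G_i$, with epimorphisms $\phi_i\colon w(G_i)\to(\Z/q_i\Z)^2$ and $q_i\to\infty$. Let $G$ be the Cartesian product of the $G_i$, and let $\phi\colon w(G)\to F^2$ be the limit of the maps induced by the $\phi_i$. Every generating set of $(\Z/q_i\Z)^2$ contains a basis, so $\phi(G_w)$ contains two independent vectors.

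Each cyclic subgroup of $(\Z/q_i\Z)^2$ is annihilated by a linear form having a unit coefficient. Hence there are linear forms $\ell_1,\dots,\ell_m$ over $\Lambda$, each with coefficients generating the unit ideal, whose product vanishes on the image of $G_w$. These forms remain nonzero over $F$. So $\phi(G_w)$ lies in $m$ lines, contradicting Theorem \ref{plane}.
\end{proof}

\begin{lemma}\label{structure}
Let $W$ be an abstract (resp.\ profinite) group generated by a normal subset $X$ that is covered by $s$ cyclic (resp.\ procyclic) subgroups. Suppose that $W$ has no quotient $(\Z/q\Z)^2$ with $q$ a prime power greater than $r$. Then $W$ is cyclic (resp.\ procyclic) modulo a characteristic subgroup of $(r,s)$-bounded order.
\end{lemma}

\begin{proof}
It suffices to find a normal subgroup $N$ with these properties, because the elements of order dividing $|N|$ then generate a characteristic subgroup of order at most $|N|^2$ containing $N$ \cite[Lemma 2.2]{FMS}. The profinite case follows from the finite one, since the admissible normal subgroups of the finite quotients form an inverse system of nonempty finite sets. So let $W$ be abstract. We may assume that each covering subgroup is generated by its intersection with $X$. Then $W$ has $s$ generators, and $W/W'$ is the direct product of a cyclic group and a group of bounded order. It remains to bound $|W'|$.

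If $x\in X$ and $x^g$ lie in the same covering subgroup, then $\langle x\rangle=\langle x^g\rangle$. This is clear when $x$ has finite order. Otherwise, if it fails, then after inverting $g$ if necessary we have $(x^g)^a=x^b$ with $0<|b|<|a|$. Hence $(x^{g^k})^{a^k}=x^{b^k}$ for $k\ge1$. For infinitely many $k$ we have $x^{g^k}=c^{n_k}$, with $\langle c\rangle$ a fixed covering subgroup, and then $n_k(a/b)^k$ is independent of $k$. The nonzero integers $n_k$ tend to zero, which is absurd.

Consequently $\langle x\rangle$ has at most $s$ conjugates, and is normalized by all $e$th powers, where $e=s!$. The normal subgroup $U=\langle x^e\mid x\in X\rangle$ has $s$ generators and normalizes every $\langle x\rangle$, so $U'\le Z(W)$. The group $W/U$ is generated by a normal set of at most $se$ elements of order dividing $e$, so it has bounded order by Dicman's lemma. By Schur's theorem, $|W':[U,W]|$ is bounded. For $u\in U$ and $x\in X$, the commutator $[u,x]$ commutes with $x$, whence $[u,x]^e=[u,x^e]\in U'$. Therefore $|[U,W]:U'|\le e^s$, and $|W':U'|$ is bounded.

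In view of the structure of $W/W'$, some subgroup $\langle u\rangle U'$ has bounded index $l$ in $U$. This subgroup is abelian, so $[a,b]^{l^2}=[a^l,b^l]=1$ for all $a,b\in U$. As $U'$ is abelian and generated by $s^2$ commutators, it has bounded order, and so does $W'$.
\end{proof}

For Theorem E we need two known facts, both also used in \cite{FMS}. If $G$ is finite and $G'$ is an abelian $p$-group with two generators, then $G'$ consists of commutators \cite[Theorem A]{Gur}. A finite noncyclic $p$-group that is a union of $m$ cyclic subgroups has $m$-bounded order \cite{AS14}.

\begin{thm}\label{sylow}
Suppose that $m$ cyclic subgroups cover the commutators of a finite group $G$. Then every noncyclic Sylow subgroup of $G'$ has $m$-bounded order.
\end{thm}

\begin{proof}
Let $P$ be a noncyclic Sylow $p$-subgroup of $G'$. By the preceding lemmas, $G$ has a normal subgroup $M\le G'$ of bounded order with $G'/M$ cyclic. Factor out a normal subgroup of $G$ inside $M$ that is maximal subject to the image of $P$ being noncyclic. Then $M$ contains a minimal normal subgroup $E$ of $G$ with $PE/E$ cyclic. Thus $p$ divides $|E|$ and is bounded. We may assume that $|P|>|M|$, so that $G'/E$ has a quotient of order $p$. By Burnside's transfer theorem, $G'/E$ has a normal $p$-complement $O/E$. Put $\bar G=G/O$. It suffices to bound the order of the cyclic $p$-group $\bar G'$.

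If $|E|=p$, then $E\le Z(G')$ and $O=E\times O_{p'}(O)$. Now $G'/O_{p'}(O)\cong P$ is abelian with two generators, and the two facts above bound $|P|$.

So assume that $E$ is not cyclic. Let $p^k$ be the $p$-part of $|M|$. The group $C_{G'}(M)$ is cyclic modulo a central subgroup, hence abelian. If $Q$ is its Sylow $p$-subgroup, then $Q^{p^k}$ is cyclic and normal in $G$. Therefore $Q^{p^k}\cap E=1$.

Let $H$ be the subgroup of $G$ centralizing both $M$ and $\bar G'/(\bar G')^{p^2}$. It has bounded index, so $T=[\bar H,\bar G]$ has bounded index in $\bar G'$ by Schur's theorem. Suppose that $|T|=p^a$ with $a\ge m^2k$. We derive a contradiction.

The elements $y$ with $[\bar H,\bar y]\le T^p$ form a proper subgroup $G_1$ of $G$ containing $E$. We can choose $y\notin G_1$ and $s\in E$ such that $u=[s,y]$ is a nontrivial $p$-element. Indeed, if $E$ is abelian, take $y\notin G_1\cup C_G(E)$. Otherwise let $S$ be a Sylow $p$-subgroup of $E$. Then $N_E(S)\ne C_E(S)$ by Burnside's theorem, so by the Frattini argument every coset of $E$ contains an element that normalizes $S$ without centralizing it.

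Choose $h\in H$ such that $[\bar h,\bar y]$ generates $T$, and put $c_j=[h^{p^{jk}},y]$ for $0\le j\le m^2$. Since $h$ acts on $\bar G'$ as a power congruent to $1$ modulo $p^2$, the order of $\bar c_j$ is $p^{a-jk}$. Moreover $c_j$ centralizes $M$, so $c_ju=[h^{p^{jk}}s,y]$ is a commutator. For some $j<j'$, both $\langle c_j,c_{j'}\rangle$ and $\langle c_ju,c_{j'}u\rangle$ are cyclic. Let $z,z'\in Q$ be the $p$-parts of $c_j,c_{j'}$. Comparing orders in $\bar G$, we obtain $z'\in\langle z^{p^k}\rangle$ and $z'u\in\langle(zu)^{p^k}\rangle=\langle z^{p^k}\rangle$. Thus $u\in Q^{p^k}\cap E=1$, a contradiction.
\end{proof}

\section{Profinite groups with infinite coverings}

Two more lemmas are needed for Theorem B. The first is a standard perfect set argument, of the kind applied to word values by Detomi, Klopsch and Shumyatsky \cite{DKS}. The second adapts an induction from \cite{DMS18}.

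\begin{lemma}\label{perfect}
Let $Z$ be a nonempty profinite space, and let $v$ be a continuous map from $Z$ to a profinite group. If $v(Z)$ is covered by fewer than $2^{\aleph_0}$ procyclic subgroups, then $v(U)$ generates a procyclic subgroup for some nonempty open $U\subseteq Z$.
\end{lemma}

\begin{proof}
Say that $s,t\in Z$ are \emph{separated} if $\langle v(s),v(t)\rangle$ is not procyclic. This is detected in a finite quotient, so it is an open condition. Suppose that every nonempty open set contains a separated pair. Then every nonempty clopen set contains nonempty clopen sets $U_0,U_1$ such that all pairs in $U_0\times U_1$ are separated. Iterating and using compactness, we find $2^{\aleph_0}$ pairwise separated points, contrary to the hypothesis.

So some nonempty open $U$ contains no separated pair. In any finite quotient the elements of $v(U)$ commute, and for each prime $p$ the subgroups generated by their $p$-parts form a chain. Hence they generate a cyclic group.
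\end{proof}

\begin{lemma}\label{directed}
Let $\mathcal R$ be a family of subgroups of a profinite group $G$, any two of which lie in a third. Suppose that every nonempty closed subset of $G^n$ has a nonempty relatively open subset which $w$ maps into a member of $\mathcal R$. Then some member of $\mathcal R$ contains $w(G)$.
\end{lemma}

\begin{proof}
For $I\subseteq\{1,\dots,n\}$ and an open normal subgroup $N$, let $P(I,N)$ be the set of tuples with $x_j\in N$ for all $j\notin I$. We show by induction on $|I|$ that $w\{P(I,N)\}\subseteq R$ for some $N$ and some $R\in\mathcal R$. Choose $N$ and $R$ that serve for all proper subsets of $I$. By \eqref{diff}, for $\x\in P(I,N)$ the coset $w(\x)R$ does not change when an entry $x_i$ with $i\in I$ is multiplied by an element of $N$.

Fix $a_i\in G$ for $i\in I$, and apply the hypothesis to the set of tuples in $P(I,N)$ having these entries. Together with the invariance just noted, this gives an open normal subgroup $K\le N$ of $G$, elements $a_j\in N$ for $j\notin I$, and a member $R_1\ge R$ of $\mathcal R$, such that $w$ maps the box $\prod a_jK$ into $R_1$. Apply $\partial_j$ successively for all $j\notin I$. By Lemma \ref{box}, $w$ maps the resulting box into $R_1$. Its factors outside $I$ equal $K$, and for $i\in I$ its $i$th factor lies in $a_iN$, because all the conjugating elements lie in $N$. By the invariance again, $w(\x)\in R_1$ for every $\x\in P(I,K)$ with $x_i\in a_iN$ for $i\in I$. There are finitely many choices of the cosets $a_iN$, so the induction step follows.
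\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem A]
Every finite quotient of $w(G)$ is a quotient of $w(G/N)$ for some open normal subgroup $N$ of $G$. So Lemma \ref{square} bounds the prime powers $q$ for which $w(G)$ maps onto $(\Z/q\Z)^2$. Now apply Lemma \ref{structure} with $X=G_w$.
\end{proof}

\begin{proof}[Proof of Theorem B]
A finite-by-procyclic group is a union of countably many procyclic subgroups \cite[Proposition 2.12]{AS17}. Thus (2) implies (3), and clearly (3) implies (1). Assume (1), and put $W=w(G)$. We verify the two hypotheses of Lemma \ref{structure}.

Let $\mathcal R$ consist of the subgroups generated by finite $G$-invariant families of procyclic subgroups of $W$. Given a nonempty closed $Z\subseteq G^n$, apply Lemma \ref{perfect} to the map $(\x,g)\mapsto w(\x)^g$ on $Z\times G$. We find a nonempty open $U\subseteq Z$ and a coset $g_0N$ of an open normal subgroup such that the image of $U\times g_0N$ generates a procyclic subgroup $C$. Since $N$ normalizes $C$, the normal closure of $C$ belongs to $\mathcal R$, and it contains $w\{U\}$. By Lemma \ref{directed}, $W\in\mathcal R$. So $W$ is generated by a normal subset that is a finite union of procyclic subgroups.

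Next, if $H_1,H_2,\dots$ are proper subgroups of $W$, then some $w$-value lies outside infinitely many of them. For otherwise the subgroups $\bigcap_{i\ge j}H_i$ cover $G_w$, and by Baire's theorem and Lemma \ref{directed} one of them equals $W$.

Suppose that there are continuous epimorphisms $\phi_i\colon W\to(\Z/q_i\Z)^2$, with prime powers $q_i\to\infty$. Let $H_i$ be the preimage of the Frattini subgroup. Passing to a subsequence, we find $v\in G_w$ outside every $H_i$. Passing to a further subsequence, we find $v'\in G_w$ outside every $\langle v\rangle H_i$. If $\phi$ is the limit of the remaining $\phi_i$, then $\phi(v),\phi(v')$ are independent.

Every path $\x(t)$ in $G^n$ extends continuously to $\widehat{\Z}$. By Lemma \ref{perfect}, the values $w(\x(t))$ on some progression generate a procyclic subgroup. Any two of them have determinant zero under every $\phi_i$, so their images under $\phi$ lie in a line. Thus $\phi\circ w$ is thin. This contradicts Theorem \ref{plane}, applied to the abstract group $G$ and its abstract verbal subgroup. Hence no such sequence $\phi_i$ exists, and Lemma \ref{structure} gives (2).
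\end{proof}

\begin{proof}[Proof of Theorem C]
Combine Lemmas \ref{square} and \ref{structure}, with $X=G_w$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $A=\Z[\zeta]$, where $\zeta$ is a primitive cube root of unity, and put $\theta=\sqrt{-3}$, so that $(\zeta-1)A=\theta A$. The symmetric group $S_3$ acts on $A$ by the rotations $z\mapsto\zeta^jz$ and the reflections $z\mapsto\zeta^j\bar z$. Let $\Gamma=A\rtimes S_3$. On $\theta^iA/\theta^{i+1}A\cong\Z/3\Z$ the reflections act as $(-1)^i$. It follows that
\[
\Gamma'=\theta A\rtimes\langle\zeta\rangle,\qquad
\Gamma''=\theta^2A,\qquad
[\theta^2A,\Gamma]=[\theta^3A,\Gamma]=\theta^3A.
\]
Take $k=2e+1$ and $w=[[x_1,x_2],[x_3,x_4],y_1,\dots,y_k]$. Then $w(\Gamma)=\theta^3A$, and every $w$-value has the form $u(s_1-1)\cdots(s_k-1)$ with $u\in\theta^2A$ and $s_i\in S_3$.

The set $D=\{z\in A\mid z^6\in\mathbb R\}$ is the intersection of $A$ with six real lines, so it is a union of six cyclic subgroups. If $s$ is a reflection, then $A(s-1)\subseteq D$, since $y=\zeta^j\bar z-z$ satisfies $\zeta^j\bar y=-y$. If $s$ is a rotation, then $D(s-1)\subseteq D$, since $(\zeta^{\pm1}-1)^6=-27$. Hence a $w$-value lies in $D$ if some $s_i$ is a reflection. Otherwise it lies in $\theta^{k+2}A$. So in the finite group $G=\Gamma/\theta^{k+2}A$ the $w$-values are covered by six cyclic subgroups, while
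\[
w(G)=\theta^3A/\theta^{2e+3}A\cong A/3^eA\cong(\Z/3^e\Z)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem E]
Let $G$ be profinite. By Theorem A, and by Theorem \ref{sylow} applied to the finite quotients of $G$, there is an $m$-bounded $b$ such that $G'$ is procyclic modulo a normal subgroup of order at most $b$, and every Sylow subgroup of $G'$ of order greater than $b$ is procyclic. Let $\pi$ be the set of primes whose Sylow subgroups in $G'$ have order greater than $b$. For $p\in\pi$ the group $G'$ has a quotient of order $p$, so it has a normal $p$-complement by Burnside's theorem. Therefore $G'$ has a normal Hall $\pi'$-subgroup $M$ with $G'/M$ procyclic. This subgroup is characteristic, its order divides $b!$, and it has a complement by the Schur--Zassenhaus theorem.

If $G$ is abstract and $G'$ is finite, then $G'$ is isomorphic to the derived subgroup of a finite section of $G$, as shown in the proof of \cite[Theorem C]{FMS}. This section inherits the hypothesis, so the previous case applies.
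\end{proof}

\end{document}
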